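\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Aut}{\mathrm{Aut}_{CR}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\wt}{\widetilde}
\newcommand{\w}{\wedge}
\newcommand{\Om}{\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Sharp semicontinuity of CR automorphism groups]{A sharp semicontinuity theorem for the automorphism groups of strongly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_0$ be a strongly pseudoconvex CR structure on a compact connected manifold. The automorphism group of every $C^1$-close CR structure is conjugate, by a smooth contactomorphism, to a subgroup of the automorphism group of $J_0$. Neither embeddability nor compactness of the groups is assumed. In every dimension, the statement fails in the $C^\alpha$-topology for all $\alpha<1$.
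\end{abstract}

\maketitle

\section{Introduction}

A class of geometric structures has the semicontinuity property if a small perturbation may destroy symmetries but cannot create them. The model result is due to Ebin \cite{Eb}: on a compact manifold, the isometry group of a metric $C^\infty$-close to $g_0$ is conjugate to a group of isometries of $g_0$. Its counterpart in complex analysis is the Greene--Krantz theorem.

\begin{thm}[\cite{GK}]\label{t;GK}
Let $\Om_k\to\Om_0$ in the $C^\infty$-topology of smoothly bounded strongly pseudoconvex domains. For large $k$, the automorphism group of $\Om_k$ is conjugate by a diffeomorphism to a subgroup of that of $\Om_0$.
\end{thm}

If $\Om_0$ is not biholomorphic to the ball, $C^2$-convergence suffices for an injective homomorphism between the groups \cite{GK2, GKKS, GKi}. A conjugating map is obtained in \cite{GKKS} under a higher, finite order of convergence. Joo removed the domains from the statement.

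\begin{thm}[\cite{Joo}]\label{t;Joo}
Let $J_k\to J_0$ in the $C^\infty$-topology of strongly pseudoconvex CR structures on a compact manifold $M$, and let $\Aut(M,J_0)$ be compact. For large $k$, the group $\Aut(M,J_k)$ is conjugate by a diffeomorphism to a Lie subgroup of $\Aut(M,J_0)$.
\end{thm}

The compactness assumption excludes the standard sphere. As noted in \cite{Joo}, spheres of dimension at least five are covered by Theorem \ref{t;GK}. The three-sphere is not, because its deformations need not be embeddable.

We remove this assumption, conjugate by contactomorphisms, and find the exact H\"older threshold for the convergence. All structures in this paper are $C^\infty$-smooth; only the convergence is weak. A CR structure $J_k$ with CR distribution $H_k$ is regarded as a subbundle $H^{1,0}_k\subset\CC\otimes TM$, and $C^\alpha$-convergence means convergence of these subbundles. Our hypothesis is that there are pseudohermitian structures $\theta_k$ and $\theta_0$ with
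\begin{equation}\label{e;conv}
H_k^{1,0}\to H_0^{1,0},\qquad \theta_k\to\theta_0,\qquad d\theta_k\to d\theta_0\qquad\text{uniformly on }M.
\end{equation}
This holds if $J_k\to J_0$ in $C^1$. If the CR distribution is fixed, it is just $C^0$-convergence.

\begin{thm}\label{t;main}
Let $M$ be a compact connected manifold of dimension $2n+1\geq3$, and let $J_k$, $J_0$ be strongly pseudoconvex CR structures on $M$ satisfying \eqref{e;conv}. For every large $k$ there is a $C^\infty$-smooth contactomorphism $\varphi_k:(M,H_k)\to(M,H_0)$ such that $\varphi_k\circ\Aut(M,J_k)\circ\varphi_k^{-1}$ is a closed Lie subgroup of $\Aut(M,J_0)$. If $\Aut(M,J_0)$ is compact, the $\varphi_k$ can be chosen to converge uniformly to the identity.
\end{thm}

\begin{thm}\label{t;sharp}
Let $(M,J_0)$ be the boundary of a smoothly bounded strongly convex domain in $\CC^{n+1}$, $n\geq1$. There are embeddable strongly pseudoconvex CR structures $J_k$ on $M$, each with a CR automorphism of order two, such that $J_k\to J_0$ in $C^\alpha$ for every $\alpha<1$.
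\end{thm}

There are strongly convex boundaries with no CR automorphism except the identity \cite{BSW}. Hence, in each dimension, \emph{the semicontinuity property holds in the $C^\alpha$-topology if and only if $\alpha\geq1$}.

The notion of $C^l$-convergence in \cite{Joo} also requires the characteristic vector fields to converge. Theorem \ref{t;main} covers that notion for all $l\geq1$, and for $l=0$ when $d\theta_k$ converges uniformly. Theorem \ref{t;sharp} asserts nothing about characteristic fields, so we do not decide the rest of the case $l=0$.

Under \eqref{e;conv} the Webster curvature is uncontrolled, and the CR Yamabe equation used in \cite{Joo, Sc} is not available. We obtain uniform convergence of automorphisms from conformal capacities, following Ferrand \cite{Fe} and Heinonen--Koskela \cite{HK}. Uniform convergence is too weak for Ebin's theorem. We therefore construct, at every small scale, a contact submanifold of a Hilbert space on which the group acts, and compare neighboring scales. This is an equivariant contact version of the Reifenberg method of Cheeger--Colding \cite[Appendix 1]{CC}, and its averaging step is related to Weinstein's work \cite{We}. The examples of Theorem \ref{t;sharp} hide a second copy of $M$ near one point, an idea familiar for domains in the Hausdorff topology (cf.\ \cite{FP}).

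\section{Strongly pseudoconvex CR manifolds}

This section fixes the notation and establishes the estimates which survive under \eqref{e;conv}. Throughout, $M$ is compact and connected, $Q=2n+2$, and $k$ is large. Constants are independent of $k$ unless they are written $C_k$.

\subsection{CR and pseudohermitian structures}
A \emph{pseudohermitian structure} for a strongly pseudoconvex CR structure $(H,J)$ is a contact form $\theta$ with kernel $H$ for which the Levi metric $\frac14d\theta(\cdot,J\cdot)$ is positive. Let $\nabla f$ be the horizontal gradient for this metric. The form $|\nabla f|^Q\,\theta\w d\theta^n$ does not depend on $\theta$, so its integral, the \emph{energy} of $f$, is a CR invariant.

The \emph{Heisenberg group} $\HH=\CC^n\times\RR$ has coordinates $u=(z,t)$. Put
$$\omega=4\sum dx^j\w dy^j,\qquad \vartheta=dt+\tfrac12\omega(z,dz),\qquad H^{1,0}=\ker\vartheta\cap\ker d\bar z.$$
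The group law is determined by $u^{-1}u'=(z'-z,\,t'-t+\frac12\omega(z,z'))$. We write
$$\zeta(u,u')=|z'-z|^2+i\big(t'-t+\tfrac12\omega(z,z')\big),\qquad \|u\|=|\zeta(0,u)|^{1/2},$$
$B_R=\{\|u\|<R\}$ and $\delta_r(z,t)=(rz,r^2t)$. Then $\|u^{-1}u'\|$ is the Kor\'anyi distance. The standard CR sphere is $S=\HH\cup\{\infty\}$. Its automorphisms fixing $0$ and $\infty$ are the compositions of the dilations $\delta_r$ with the unitary rotations of $z$.

We use the following three theorems.

\begin{thm}[\cite{Sc}]\label{t;Sc}
Unless $(M,J)$ is CR equivalent to $S$, the Lie group $\Aut(M,J)$ is compact, and its $C^0$- and $C^\infty$-topologies agree.
\end{thm}

\begin{thm}[\cite{CCLO}]\label{t;CCLO}
Let $F$ be a homeomorphism between contact sub-Riemannian manifolds. Suppose that, for the Carnot--Carath\'eodory distances and every point $a$,
$$\limsup_{r\to0}\frac{\sup\{d(Fa,Fy):d(a,y)\leq r\}}{\inf\{d(Fa,Fy):d(a,y)\geq r\}}=1.$$
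Then $F$ is a smooth conformal diffeomorphism.
\end{thm}

\begin{thm}[\cite{GKR}]\label{t;GKR}
Let $\mathcal K$ be a compact Lie group. Let $q_k:G_k\to\mathcal K$ be continuous maps on compact Lie groups with $\sup_{g,h}\dist(q_k(gh),q_k(g)q_k(h))\to0$. Then there are continuous homomorphisms $\varrho_k:G_k\to\mathcal K$ with $\sup_g\dist(q_k(g),\varrho_k(g))\to0$.
\end{thm}

We also need Gray's theorem in its equivariant form. Given a path $\alpha_\tau$ of contact forms on a compact manifold, define $X_\tau\in\ker\alpha_\tau$ by $X_\tau\lrcorner\, d\alpha_\tau=-\dot\alpha_\tau$ on $\ker\alpha_\tau$. The flow of $X_\tau$ takes $\ker\alpha_0$ to $\ker\alpha_\tau$, and commutes with every diffeomorphism which preserves all $\alpha_\tau$.

\subsection{Normal coordinates}
Assume \eqref{e;conv}, and let $\epsilon_k\to0$ bound the three differences there. Extend the Levi metric of $\theta_0$ to a Riemannian metric for which the characteristic field $T_0$ is a unit normal of $H_0$. Denote its distance by $|xy|$, and fix a small $\iota>0$.

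For $|xy|\leq2\iota$, let $t_k(x,y)$ be the integral of $\theta_k$ over the shortest geodesic from $x$ to $y$. Extend $t_k$ to $M\times M$ by a cut-off function of $|xy|$, and put
$$\zeta_k(x,y)=|xy|^2+it_k(x,y),\qquad \rho_k=|\zeta_k|^{1/2},\qquad \nu_k=\theta_k\w d\theta_k^n.$$
The function $\rho_k$ is symmetric. Let $B_k(x,r)=\{\rho_k(x,\cdot)<r\}$.

A unitary frame of $H_0$ at $x$, together with $T_0$, gives geodesic coordinates $v=(z,\tau)$. For $|xy|<\iota$ we define
$$\Theta_x(y)=(z(y),t_k(x,y))\in\HH,\qquad \psi_{x,r}=\Theta_x^{-1}\circ\delta_r .$$
The dependence on $k$ and on the frame is suppressed.

\begin{lem}\label{l;coord}
\emph{(a)} The maps $\Theta_x$ are smooth, uniformly bi-Lipschitz charts, and $\rho_k(x,y)\asymp\|\Theta_x(y)\|$. Moreover, $\nu_k(B_k(x,r))\asymp r^Q$ for $r\leq1$, and $\rho_k(x,y')\leq C(\rho_k(x,y)+\rho_k(y,y'))$.

\emph{(b)} Let $x_k\in M$ and $r_k\to0$. The pull-backs by $\psi_{x_k,r_k}$ of $r_k^{-2}\theta_k$, $r_k^{-2}d\theta_k$, $H_k^{1,0}$ and $r_k^{-2}\zeta_k$ converge locally uniformly to $\vartheta$, $\omega$, $H^{1,0}$ and $\zeta$.
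\end{lem}

\begin{proof}
We have $\theta_k=d\tau+O(\epsilon_k+|v|)$ and $d\theta_k=\omega+O(\epsilon_k+|v|)$. Put $t=t_k(x,\cdot)$. The homotopy formula of the Poincar\'e lemma gives
\begin{equation}\label{e;gauge}
\theta_k-dt=\int_0^1\sigma\,(d\theta_k)_{\sigma v}(v,\cdot)\,d\sigma=\tfrac12\omega(z,dz)+O\big((\epsilon_k+|v|)|v|\big).
\end{equation}
Thus $d\Theta_x=I+O(\epsilon_k+|v|)$. This gives all of (a) except the last inequality. Integration along the geodesic from $y$ to $y'$ gives
\begin{equation}\label{e;cocycle}
t_k(y,y')-t_k(x,y')+t_k(x,y)=\int_y^{y'}(\theta_k-dt)=O\big((|xy|+|yy'|)\,|yy'|\big).
\end{equation}
The last inequality follows if $|xy|$ and $|yy'|$ are small, and it is trivial otherwise.

In (b) we have $|v|=O(r_k)$ and $\tau=t+o(r_k)=o(r_k)$. The two forms converge by the expansions above. A vector $Z\in H_k^{1,0}$ satisfies $\theta_k(Z)=0$ and $|d\bar z(Z)|\leq o(1)|dz(Z)|$. The inequality is invariant under dilations, so the bundles converge. Finally, $|yy'|=|z'-z|+o(r_k)$, and by \eqref{e;gauge} the integral in \eqref{e;cocycle} is $\frac12\omega(z,z')+o(r_k^2)$. Hence $r_k^{-2}\zeta_k$ converges to $\zeta$.
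\end{proof}

A \emph{view} of $\{J_k\}$, or of a subsequence, consists of continuous surjections $\pi_k:M\to N$, an open set $U\subset N$ and scales $R_k$, of one of two kinds.
\begin{itemize}
\item The \emph{global view} has $N=U=(M,J_0)$, $\pi_k=Id$ and $R_k=1$.
\item The \emph{view at $(x_k,R_k)$}, where $R_k\to0$, has $N=S$ and $U=\HH$. Fix a radial diffeomorphism $h$ from a small Euclidean ball about $0$ onto $\HH$, equal to the identity near $0$. Put $\pi_k=\delta_{1/R_k}\circ h\circ\Theta_{x_k}$ where this is defined, and $\pi_k=\infty$ elsewhere.
\end{itemize}
The fibres of $\pi_k$ are connected, so preimages of continua are continua. We identify $U$ with $\pi_k^{-1}(U)$. In either view, $R_k^{-2}\theta_k$, $R_k^{-2}d\theta_k$, $H_k^{1,0}$ and $R_k^{-2}\zeta_k$ converge locally uniformly on $U$. If $y_k$ stays in a compact subset of $U$ and $\pi_ky'_k\to\infty$, then $\rho_k(y_k,y_k')/R_k\to\infty$.

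\subsection{Poincar\'e inequality and capacity estimates}

\begin{lem}\label{l;div}
In any view, every smooth compactly supported horizontal vector field $X$ on $U$ is a uniform limit of sections $X_k$ of $H_k$, supported in a fixed compact set, whose divergences converge uniformly to that of $X$. Consequently, if smooth functions $f_k$ converge to $f$ in $L^1_{loc}(U)$, then $R_k^{-Q}\int X_kf_k\,\nu_k\to-\int f\,\mathrm{div}X\,\nu$, where $\nu$ is the limit volume form.
\end{lem}

\begin{proof}
Rescale $\theta_k$ by $R_k^{-2}$, and let $\theta$ be the limit. Write $X\lrcorner\,\nu=\gamma\w\theta\w d\theta^{n-1}$ with a compactly supported $1$-form $\gamma$. Define $X_k$ by $X_k\lrcorner\,\nu_k=\gamma\w\theta_k\w d\theta_k^{n-1}$. This form and its exterior derivative involve only $\gamma$, $d\gamma$, $\theta_k$ and $d\theta_k$, so both converge uniformly.
\end{proof}

Let $\Av_B$ denote the mean over $B$ with respect to $\nu_k$. For a smooth function $f$ on $(M,\theta_k)$, put
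$$A(x,r)=\Av_{B_k(x,r)}\big|f-\Av_{B_k(x,r)}f\big|,\qquad W(x,r)=\sup_{r'\geq r}\Av_{B_k(x,r')}|\nabla f|.$$

\begin{lem}\label{l;poincare}
For large $k$, we have $A(x,r)\leq CrW(x,r)$ for all $f$, $x$ and $r$.
\end{lem}

\begin{proof}
For nonconstant $f$, the number $P=\sup_{x,r}A/(rW)$ is finite, because $f$ is Lipschitz and $W\geq\Av_M|\nabla f|>0$. Suppose that $P_k\to\infty$ for some functions $f_k$, along a subsequence. Choose $x_k$ and bounded $r_k$ at which the ratio is at least $P_k/2$. Normalize $f_k$ to have mean zero on $B_k(x_k,r_k)$ and $A(x_k,r_k)=1$. Then $r_kW(x_k,r_k)\leq2/P_k$, and $A(x_k,Lr_k)\leq2L$ for $L\geq1$.

For $y\in B_k(x_k,Lr_k)$ and $\tau<1/2$,
$$W(y,\tau r_k)\leq C_LW(x_k,r_k)+C\sum_{\tau\leq2^{-j}\leq1}\Av_{B_k(y,2^{-j}r_k)}|\nabla f_k|.$$
Average over $y$, use Fubini's theorem, and multiply by $P_k\tau r_k$. We obtain
\begin{equation}\label{e;small}
\Av_{B_k(x_k,Lr_k)}A(\cdot,\tau r_k)\leq C_L\,\tau\log(1/\tau).
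\end{equation}

We may assume that $r_k$ converges. Take the view at $(x_k,r_k)$ if the limit is zero, and the global view otherwise. The $f_k$ are bounded in $L^1_{loc}(U)$. Cover a compact subset of $U$, with bounded overlap, by finitely many balls of radius $c\tau$ for the limit of $\rho_k/R_k$. If $c$ is small and $k$ is large, each of them lies in $B_k(y,\tau r_k)$ for all its points $y$, and has comparable volume. By \eqref{e;small}, on that compact set $f_k$ is within $O(\tau\log(1/\tau))$ in $L^1$ of a fixed finite-dimensional space of step functions.

Hence a subsequence converges in $L^1_{loc}(U)$. Since $r_k|\nabla f_k|\to0$ in $L^1_{loc}(U)$, Lemma \ref{l;div} shows that all horizontal derivatives of the limit vanish. So do their commutators, and the limit is constant. This contradicts $A(x_k,r_k)=1$.
\end{proof}

The \emph{capacity} of two disjoint continua is the infimum of the energies of smooth functions equal to $1$ on the first and to $0$ on the second.

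\begin{lem}\label{l;cap}
Fix a view, and let $c_k$ be the capacity of disjoint continua $Y_k,Y_k'$ in $(M,J_k)$.
\begin{itemize}
\item[(a)] If the diameters of $\pi_kY_k$ and $\pi_kY_k'$ are bounded below, then $\liminf c_k>0$.
\item[(b)] If $\pi_kY_k$ shrinks to a point $a$ and $\pi_kY_k'$ avoids a fixed neighborhood of $a$, then $c_k\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use the argument of \cite{HK}. By Lemma \ref{l;coord} and the metrization theorem for quasi-distances \cite{MS}, there are $0<\beta\leq1$ and metrics $d_k\asymp\rho_k^\beta$. Suppose that admissible functions $f_k$ have energies $\eta_k^2\to0$.

Call $y$ \emph{bad} if the energy of $f_k$ in some $B_k(y,r)$ exceeds $\eta_k(r/R_k)^\beta$. By Vitali's lemma, the bad set is covered by balls whose $d_k$-diameters have sum at most $C\eta_kR_k^\beta$. There is a point of $Y_k$ in a fixed compact subset of $U$, and the $d_k$-distance from this point takes every value of $[0,cR_k^\beta]$ on $Y_k$. The same holds for $Y_k'$. So there are points $y\in Y_k$ and $y'\in Y_k'$ which are not bad and satisfy $\rho_k(y,y')\leq CR_k$.

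At these two points, Lemma \ref{l;poincare} and H\"older's inequality give $A(\cdot,r)\leq C\eta_k^{1/Q}(r/R_k)^{\beta/Q}$ for $r\leq CR_k$. Comparing the means over dyadic balls, we get $1=|f_k(y)-f_k(y')|\leq C\eta_k^{1/Q}$, a contradiction.

(b) Logarithmic cut-off functions of the Kor\'anyi norm in a Darboux chart give smooth functions $f$ on $N$, equal to $1$ near $a$, with arbitrarily small support and energy. If $N=S$, they can be taken constant near $\infty$. Then the energy of $f\circ\pi_k$ converges to that of $f$.
\end{proof}

\section{Proof of Theorem \ref{t;main}}

Let compact Lie groups $G_k$ act smoothly on $(M,J_k)$ by CR automorphisms, not necessarily effectively. Fix a view, and let $\varrho_k$ be continuous homomorphisms from $G_k$ into one compact subgroup of $\Aut(N)$. We say that the actions are \emph{asymptotic to $\varrho_k$} if
$$\sup_{g\in G_k,\ x\in M}\dist\big(\pi_k(gx),\varrho_k(g)\pi_k(x)\big)\to0$$
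and, when the view is not global, $B_3\cup\varrho_k(g_k)B_3=S$ for some $g_k\in G_k$. The theorem rests on two propositions.

\begin{prop}\label{p;compact}
Assume \eqref{e;conv}. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] All $(M,J_k)$ and $(M,J_0)$ are CR equivalent to $S$.
\item[(b)] The groups $\Aut(M,J_k)$ are compact, and in some view their actions are asymptotic to homomorphisms $\varrho_k$. If this view is not global, then $(M,J_0)$ is CR equivalent to $S$.
\end{itemize}
\end{prop}

\begin{prop}\label{p;conj}
Let $\{J_k\}$ and $\{J'_k\}$ satisfy \eqref{e;conv} and carry views of the same kind. Suppose that $G_k$ acts on both $(M,J_k)$ and $(M,J_k')$, and that both actions are asymptotic to the same $\varrho_k$. Then for large $k$ there is a smooth equivariant contactomorphism $(M,H_k)\to(M,H_k')$. For global views, these maps converge uniformly to the identity.
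\end{prop}

\begin{proof}[Proof of Theorem \ref{t;main}]
It suffices to find, in every subsequence, a further subsequence on which the conclusion holds. Apply Proposition \ref{p;compact}. In case (a), let $\varphi_k$ be a CR equivalence. In case (b) with the global view, apply Proposition \ref{p;conj} to $J_k'=J_0$ with the action $\varrho_k$. This is the only possible case if $\Aut(M,J_0)$ is compact.

In the remaining case, let $R_k$ be the scales and let $c:S\to(M,J_0)$ be a CR equivalence. Give the constant sequence $J_k'=J_0$ the view $\pi_k'$ at $(c(0),R_k)$. The differential of $\Theta_{c(0)}\circ c$ at $0$ preserves the plane $dt=0$. By Taylor's formula, $\pi_k'\circ c\circ\delta_{R_k}$ converges to a diffeomorphism $A$ of $\HH$, smoothly on compact sets and uniformly on $S$. By Lemma \ref{l;coord}, $A$ is CR, so it is the restriction of an automorphism of $S$. Put $m_k=c\circ\delta_{R_k}\circ A^{-1}$. Then $\pi_k'\circ m_k\to Id$, and the actions $m_k\varrho_km_k^{-1}$ on $(M,J_0)$ are asymptotic to $\varrho_k$. Proposition \ref{p;conj} applies again.
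\end{proof}

\subsection{Limits of automorphisms}
Let $F_k\in\Aut(M,J_k)$, and let $\pi_k:M\to N$ and $\pi_k':M\to N'$ be two views of $\{J_k\}$. Along a subsequence, the sets $\{(\pi_kx,\pi_k'F_kx):x\in M\}$ have a Hausdorff limit $\Gamma\subset N\times N'$, which projects onto both factors.

We write $F_k\to F$ if $\Gamma$ is the graph of a homeomorphism $F$. This means that $\dist(\pi_k'F_k,F\pi_k)\to0$ uniformly. We say that $F_k$ \emph{degenerates at $(a,b)$} if $\Gamma\subset(\{a\}\times N')\cup(N\times\{b\})$.

\begin{lem}\label{l;dich}
Either $F_k$ degenerates or $F_k\to F$ for some $F$. In particular, the latter holds if $\Gamma$ contains three pairs with distinct first entries and distinct second entries.
\end{lem}

\begin{proof}
Suppose that $(a,b_1),(a,b_2)\in\Gamma$ with $b_1\neq b_2$. Let $(a_3,b_3),(a_4,b_4)\in\Gamma$ with $a_3,a_4\neq a$, and choose points $x^k_1,\dots,x^k_4$ giving these four limits. Join $\pi_kx_1^k$ to $\pi_kx_2^k$ by arcs shrinking to $a$. Join $\pi_kx_3^k$ to $\pi_kx_4^k$ by arcs avoiding a neighborhood of $a$. By Lemma \ref{l;cap}(b), the capacity of the preimages of these arcs tends to zero. Since $F_k$ preserves capacity, Lemma \ref{l;cap}(a) forces $b_3=b_4$. So $F_k$ degenerates.

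The same argument applies to $F_k^{-1}$. Thus if $F_k$ does not degenerate, $\Gamma$ is the compact graph of a bijection.
\end{proof}

Suppose that $F_k\to F$, and put $V=U\cap F^{-1}(U')$. By the invariance of the energy, the horizontal derivatives of $F_k$, in local coordinates of $U'$, are bounded in $L^Q_{loc}(V)$. Let sections $Z_k$ of $H_k^{0,1}$ converge locally uniformly to a smooth section $Z$ of $H^{0,1}$. By Lemma \ref{l;div}, $Z_kF_k$ converges weakly in $L^Q_{loc}$ to the distribution $ZF$. Since $Z_kF_k$ lies in $H_k^{0,1}$,
\begin{equation}\label{e;weak}
ZF\in H^{0,1}\quad\text{almost everywhere in }V.
\end{equation}
The same reasoning gives $Z(h\circ F)=0$ for each smooth CR function $h$ on $N'$.

\begin{lem}\label{l;sphere}
If $F_k\to F$ and neither view is global, then $F\in\Aut(S)$.
\end{lem}

\begin{proof}
Realize $S$ as the unit sphere of $\CC^{n+1}$. The components of $F$ and $F^{-1}$ are continuous, and they are CR off two points. These points can be cut off by functions with gradients small in $L^1$, so the components are CR everywhere. Thus $F$ and $F^{-1}$ extend to holomorphic self-maps of the ball, continuous on its closure. By the maximum principle the extensions are inverse to each other.
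\end{proof}

For $g\in\Aut(M,J_k)$, put $L_g(x,r)=\max\{\rho_k(gx,gy):\rho_k(x,y)\leq r\}$.

\begin{lem}\label{l;zoom}
Let $F_k\to F$ between views with scales $R_k$ and $R_k'$. Let $\pi_kx_k\to a\in V$, $r_k=o(R_k)$ and $r_k'=L_{F_k}(x_k,r_k)$. Then $r_k'=o(R_k')$. For suitable frames at $F_kx_k$, we have $F_k\to Id$ between the views at $(x_k,r_k)$ and $(F_kx_k,r_k')$.
\end{lem}

\begin{proof}
The first claim follows from the continuity of $F$. Choose $y_k$ with $\rho_k(x_k,y_k)=r_k$, and put $r_k''=\rho_k(F_kx_k,F_ky_k)$. Consider any limit $\Gamma$ between the views at $(x_k,r_k)$ and $(F_kx_k,r_k'')$. It contains $(0,0)$ and a pair $(u,u')$ with $\|u\|=\|u'\|=1$. A point of $V\setminus\{a\}$ shows that it also contains $(\infty,\infty)$. By Lemmas \ref{l;dich} and \ref{l;sphere}, $\Gamma$ is the graph of a rotation. Hence $r_k'/r_k''\to1$, and the rotation is removed by changing the frame.
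\end{proof}

\begin{lem}\label{l;smooth}
If $F_k\to F$, then $F|_V$ is a CR diffeomorphism onto its image. If exactly one of the views is global, $(M,J_0)$ is CR equivalent to $S$.
\end{lem}

\begin{proof}
The Carnot--Carath\'eodory distance of $\HH$ has the form $\mathcal L(\zeta(u,u'))$, where $\mathcal L$ is continuous and homogeneous of degree $1/2$. For $J_0$, the charts $\Theta_a$ are privileged coordinates with nilpotent approximation $\HH$. Hence $d(a,y)=(1+o(1))\mathcal L(\zeta_0(a,y))$ as $y\to a$, by \cite{Be}.

Let $a\in V$ and $y_j,y_j'\to a$, with $0<d(a,y_j)\leq d(a,y_j')$. Consider the pairs $(a,y_j)$, $(a,y_j')$ and their images under $F_k$. Choose $k=k_j$ so large that the rescaled values of $\zeta_k$ at these four pairs differ from their limits by factors $1+o(1)$. Apply Lemma \ref{l;zoom} with radius $\rho_{k_j}(a,y_j')$. It gives $\limsup d(Fa,Fy_j)/d(Fa,Fy_j')\leq1$. By Theorem \ref{t;CCLO}, $F|_V$ is a diffeomorphism, and it is CR by \eqref{e;weak}.

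If exactly one view is global, $M$ is homeomorphic to $S$ and $J_0$ is spherical off a point. Its Cartan--Chern--Moser curvature then vanishes everywhere by continuity. A compact simply connected spherical CR manifold is equivalent to $S$ \cite{BS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p;compact}]
Put $G_k=\Aut(M,J_k)$ and
$$\ell_k=\inf\{r: B_k(x,r)\cup gB_k(x,r)=M\text{ for some }x\in M,\ g\in G_k\}.$$
If $G_k$ is compact, it preserves a volume form, so $\ell_k>0$. Otherwise $(M,J_k)$ is the sphere by Theorem \ref{t;Sc}, and $\ell_k=0$. We pass to subsequences freely, and assume that $\ell_k$ converges.

\emph{If $\ell_k\to0$, then $(M,J_0)$ is the sphere.} There are shrinking balls which cover $M$ together with their images under some $g_k\in G_k$. Such $g_k$ cannot converge to a homeomorphism in the global view, so they degenerate at some $(a,b)$. Choose $x_k,y_k\to a$ with $g_kx_k\to b_1$ and $g_ky_k\to b_2$, where $b_1,b_2,b$ are distinct. Consider $g_k$ between the view at $(x_k,\rho_k(x_k,y_k))$ and the global view. The limit $\Gamma$ contains $(0,b_1)$, $(\infty,b)$ and $(u,b_2)$ with $\|u\|=1$. Lemmas \ref{l;dich} and \ref{l;smooth} prove the assertion.

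In particular, (a) holds if infinitely many $G_k$ are noncompact. Assume now that all are compact. If $\lim\ell_k>0$, take the global view. Otherwise choose $x_k$ and $g_k$ with
\begin{equation}\label{e;cover}
B_k(x_k,2\ell_k)\cup g_kB_k(x_k,2\ell_k)=M,
\end{equation}
and take the view at $(x_k,\ell_k)$. We use this view on both sides.

\emph{No sequence $h_k\in G_k$ degenerates, even along a subsequence.} Suppose that it does so at $(a,b)$. If $a\neq b$, then $h_k$ maps the preimage of a closed ball about $b$ into the preimage of a strictly smaller ball. This contradicts the invariance of a volume form. If $a=b\in U$, then for every $\tau>0$ and large $k$, the ball $B_k(a,\tau R_k)$ and its image under $h_k^{-1}$ cover $M$. This contradicts $\ell_k\asymp R_k$.

There remains $a=b=\infty$. By \eqref{e;cover}, $g_k^{-1}$ cannot degenerate at $(\infty,\infty)$. By the preceding cases it converges to some $g^{-1}$, and \eqref{e;cover} gives $g^{-1}(\infty)\in\HH$. Then $g_k^{-1}h_kg_k$ degenerates at $(g^{-1}(\infty),g^{-1}(\infty))$, which has been excluded.

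Now regard $G_k$ as a set of closed subsets of $N\times N$, and let these sets converge in the Hausdorff sense. By Lemmas \ref{l;dich}, \ref{l;sphere} and \ref{l;smooth}, the limit is a compact set $\mathcal K\subset\Aut(N)$. It is closed under composition and inversion, so it is a compact Lie group. Each $g\in G_k$ is uniformly $o(1)$-close to an element of $\mathcal K$, and the same element serves for a neighborhood of $g$. Embed $\mathcal K$ in a matrix space, combine these elements by a partition of unity on $G_k$, and retract to $\mathcal K$. The resulting maps $q_k$ satisfy the hypothesis of Theorem \ref{t;GKR}, which provides $\varrho_k$. The condition on $B_3$ follows from \eqref{e;cover}.
\end{proof}

\subsection{Invariant contact submanifolds of a Hilbert space}
Let $\EE$ be an infinite-dimensional complex Hilbert space with a continuous unitary action of a compact group $G$. The $1$-form $\lambda_\xi=\IM\langle d\xi,\xi\rangle$ is invariant, and $d\lambda$ has constant coefficients. Constants in this subsection do not depend on $\EE$ or $G$.

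A compact $(2n+1)$-dimensional submanifold $\Sigma\subset\{|\xi|\leq2\}$ is \emph{$b$-regular} if $|\lambda\w d\lambda^n|\geq b$ on $\Sigma$ and
\begin{equation}\label{e;reach}
\dist(\xi'-\xi,T_\xi\Sigma)\leq|\xi'-\xi|^2/b\qquad(\xi,\xi'\in\Sigma).
\end{equation}
This bounds the second fundamental form. It also shows that the nearest point projection $p_\Sigma$ is defined and smooth within distance $b/4$ of $\Sigma$. Its differential at $\xi$ differs from the projection to the tangent space by $O(\dist(\xi,\Sigma)/b)$.

\begin{lem}\label{l;unique}
For each $b>0$ there is $\eta>0$ with the following property. Two invariant $b$-regular submanifolds $\Sigma,\Sigma'$ at Hausdorff distance at most $\eta$ are related by an equivariant contactomorphism which moves points by less than $1/2$.
\end{lem}

\begin{proof}
Let $p=p_{\Sigma'}|_\Sigma$. Follow geodesics of length $\sqrt\eta$ in $\Sigma$ and use \eqref{e;reach} for $\Sigma'$. This shows that the angle between $T_\xi\Sigma$ and $T_{p(\xi)}\Sigma'$ is $O(\sqrt\eta)$. So $p$ is a local diffeomorphism, $O(\sqrt\eta)$-close in $C^1$ to the inclusion.

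A chord between two points of a fibre of $p$ would be both normal to $\Sigma'$ and almost tangent to $\Sigma$, so $p$ is injective. By \eqref{e;reach}, distinct components of $\Sigma'$ are at least $b$ apart, so $p$ is surjective. The forms $p^*\lambda-\lambda$ and $p^*d\lambda-d\lambda$ are $O(\sqrt\eta)$ on $\Sigma$. Apply Gray's theorem to the segment from $\lambda$ to $p^*\lambda$. Its vector field is $O(\sqrt\eta)$.
\end{proof}

Fix a function $\kappa(\zeta)=\kappa_0(|\zeta|^2)e^{i\IM\zeta}$ on $\CC$, with $\kappa_0$ real and smooth, which is nonzero and supported in the open unit disc. Define
$$e:\HH\to L^2(\HH,\vartheta\w\omega^n),\qquad e(u)(v)=\kappa(\zeta(v,u)),$$
and normalize $\kappa$ so that $|e(u)|=1$. The map $e$ is smooth, and it is equivariant under left translations and rotations. A nonzero function of compact support is not invariant under a nontrivial right translation, so $e$ is an injective immersion. Also $e(u)\perp e(u')$ if $\|u^{-1}u'\|\geq2$, so $e$ is a closed embedding. By invariance $e^*\lambda$ is a multiple of $\vartheta$, and evaluation on $\partial_t$ gives $e^*\lambda=\vartheta$.

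A \emph{model} is a set $\Lambda=Ie(\HH)$, where $I:L^2(\HH)\to\EE$ is a complex linear isometry. By homogeneity, models satisfy \eqref{e;reach} with a fixed $b_0\leq1$, and $p_\Lambda$ has uniformly bounded derivatives of every order within distance $b_0/5$ of $\Lambda$. A compact set $X$ of unit vectors is \emph{$\delta$-flat} if for each $\xi\in X$ there is a model $\Lambda_\xi$ such that, in the unit ball about $\xi$, every point of $X$ is within $\delta$ of $\Lambda_\xi$ and conversely.

\begin{lem}\label{l;exist}
There is $b>0$ such that, as $\delta\to0$, every invariant $\delta$-flat set is at Hausdorff distance $o(1)$ from an invariant $b$-regular submanifold.
\end{lem}

\begin{proof}
Put $a=b_0/100$. Let $\Pi_\Lambda=I-dp_\Lambda\circ p_\Lambda$ be the projection to the normal space at the nearest point. If $\xi,\xi'\in X$ and $|\xi-\xi'|\leq4a$, then \eqref{e;reach} shows that $p_{\Lambda_\xi}-p_{\Lambda_{\xi'}}=O(\sqrt\delta)$ on the ball $B(\xi,2a)$. By interpolation, all derivatives of this difference are $o(1)$ on $B(\xi,3a/2)$. Hence the same holds for $\Pi_{\Lambda_\xi}-\Pi_{\Lambda_{\xi'}}$ on $B(\xi,a)$.

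Take a maximal $a$-separated set $\{\xi_j\}\subset X$. The balls $B(\xi_j,3a)$ have bounded overlap, because $X$ is locally close to a fixed compact piece of a model. So there is a subordinate partition of unity $\{\phi_j\}$ on the $a$-neighborhood of $X$ with uniformly bounded derivatives. Average $\sum\phi_jp_{\Lambda_{\xi_j}}$ and $\sum\phi_j\Pi_{\Lambda_{\xi_j}}$ over $G$, and replace the second average by its spectral projection for the spectrum near $1$.

We obtain smooth equivariant maps $p$ and $\Pi$. Since $g\Lambda_\xi$ is an admissible model at $g\xi$, they are $o(1)$-close in $C^2$ to $p_\Lambda$ and $\Pi_\Lambda$ on $B(\xi,a)$, where $\Lambda=\Lambda_\xi$. Define the invariant set
$$\Sigma=\{v:\dist(v,X)<a/4,\ \ \Pi(v)(v-p(v))=0\}.$$
On $B(\xi,a)$ the equation is equivalent to $\Pi_\Lambda(v)\Pi(v)(v-p(v))=0$. Write $v=v_0+v_1$, with $v_0\in\Lambda$ and $v_1$ normal to $\Lambda$ at $v_0$. The left side is then $v_1$ plus a normal vector which is $o(1)$ in $C^2$. By the contraction principle, $\Sigma$ is near $\xi$ the graph of a smooth normal field over $\Lambda$ which is $o(1)$ in $C^2$. This proves the lemma, since \eqref{e;reach} is trivial for $|\xi'-\xi|\geq b$.
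\end{proof}

\subsection{Invariant scales}
Let the actions of $G_k$ on $(M,J_k)$ be asymptotic to $\varrho_k$. From now on we measure in the units of the view: we write $\theta_k$, $\zeta_k$, $\rho_k$, $\psi_{x,r}$ for $R_k^{-2}\theta_k$, $R_k^{-2}\zeta_k$, $R_k^{-1}\rho_k$, $\psi_{x,rR_k}$. Every sequence in $G_k$ has a convergent subsequence, so Lemma \ref{l;zoom} applies uniformly to the elements of $G_k$. Also, $G_k$ takes pairs at distance $o(1)$ in the view to such pairs; we call this \emph{equicontinuity}.

In the global view put $\chi=1$. Otherwise fix $\chi\in C_0^\infty(\HH)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_4$, and regard it as a function on $M$. Let $K\subset U$ be a compact neighborhood of $\supp\chi$. By \eqref{e;cocycle}, $|\chi(y)-\chi(y')|\leq C\rho_k(y,y')$ on compact subsets of $U$. For each $y\in M$, the condition on $B_3$ gives $\chi(y)=1$ or $\chi(g_k^{-1}y)=1$. So every orbit meets $\{\chi=1\}$, and for the Haar probability measure,
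\begin{equation}\label{e;mass}
\int_{G_k}\chi(gx)^2\,dg\geq\tfrac12\qquad(x\in M).
\end{equation}

By Lemma \ref{l;zoom} there is $r_0>0$ such that $L_g(x,r)\leq1$ and $L_g(x,r/2)\leq2^{-3/4}L_g(x,r)$ whenever $k$ is large, $r\leq r_0$ and $x,gx\in K$. By iteration,
\begin{equation}\label{e;holder}
L_g(x,r)\leq Cr^{3/4}\qquad(x,gx\in K,\ r\leq r_0).
\end{equation}
Define a symmetric invariant function $D$ and a radius $r_s$ by
\begin{gather*}
D(y,y')=\max_{g\in G_k}\ \max\{\chi(gy),\chi(gy')\}\,\min\{1,\rho_k(gy,gy')\},\\
r_s(y)=\min\{\rho_k(y,y'):D(y,y')\geq s\}.
\end{gather*}
For small $s$, the function $r_s$ is finite and lower semicontinuous. By \eqref{e;holder} and equicontinuity,
\begin{equation}\label{e;lower}
r_s\geq cs^{4/3}\quad\text{on }K.
\end{equation}

In the next three lemmas, $s\to0$ is an arbitrary sequence indexed by $k$, and $x$ is an arbitrary sequence of points with $\chi(x)=1$. Put $r=r_s(x)$ and $\psi=\psi_{x,r}$, and note that $r\leq s$. If $gx\in K$, put $r_g=L_g(x,r)$ and $\psi_g=\psi_{gx,r_g}$, with the frame given by Lemma \ref{l;zoom}. Limits are uniform in such $g$ and locally uniform in the variables in $\HH$.

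\begin{lem}\label{l;scale}
We have $D(\psi_gu,\psi_gu')/s\to\|u^{-1}u'\|$, and $D(\psi_gu,y)/s\to\infty$ if $\rho_k(gx,y)/r_g\to\infty$. Consequently $r_{qs}(\psi_gu)/r_g\to q$ for every $q>0$.
\end{lem}

\begin{proof}
Let $m=\sup\{\chi(gx)r_g:gx\in K\}$. Then $m\geq r$, and \eqref{e;holder} gives $r_g^2=O(r^{3/2})=o(m)$. If $gx\in K$, Lemma \ref{l;zoom} gives
$$\rho_k(g\psi u,g\psi u')=r_g(\|u^{-1}u'\|+o(1)),\qquad \chi(g\psi u)=\chi(gx)+O(r_g).$$
If $gx\notin K$, then $\chi(g\psi u)=0$ by equicontinuity. Hence $D(\psi u,\psi u')/m\to\|u^{-1}u'\|$.

If $\rho_k(x,y)/r\to\infty$, then $\rho_k(g\psi u,gy)/r_g\to\infty$, again by Lemma \ref{l;zoom}. Choosing $g$ with $\chi(gx)r_g\geq m/2$, we get $D(\psi u,y)/m\to\infty$. The definition of $r=r_s(x)$ forces $m/s\to1$. This proves the lemma for $g=Id$. The general case follows from the invariance of $D$ and Lemma \ref{l;zoom}.
\end{proof}

Let $\EE=L^2(G_k\times U)$, where $U$ carries the limit volume form $\nu$. The group $G_k$ acts on $\EE$ by right translation in the first variable. Define
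$$\wt\Phi_s(x')(g,y)=\chi(y)\,r_s(y)^{-Q/2}\,\kappa\big(\zeta_k(y,gx')/r_s(y)^2\big),\qquad x'\in M.$$
For small $s$ and large $k$, this is a smooth equivariant map $M\to\EE$. Put $\Phi_s=\wt\Phi_s/|\wt\Phi_s|$. The next proof shows that the denominator is bounded below.

\begin{lem}\label{l;flat}
There are linear isometries $I$ with $\Phi_s\circ\psi-Ie\to0$ uniformly on $B_5$. For large $k$, $\Phi_s(x')\perp\Phi_s(x)$ whenever $x'\notin\psi(B_3)$. In particular, $\Phi_s(M)$ is $o(1)$-flat. Moreover,
$$\limsup_{k\to\infty}\ \sup_M|\Phi_{qs}-\Phi_s|\leq\beta(q),$$
where $\beta$ depends only on $\kappa$ and $\beta(q)\to0$ as $q\to1$.
\end{lem}

\begin{proof}
If $\wt\Phi_s(x')(g,y)\neq0$, then $y\in\supp\chi$ and $\rho_k(y,gx')<r_s(y)$, so that
\begin{equation}\label{e;supp}
D(g^{-1}y,x')<s .
\end{equation}
With Lemma \ref{l;scale}, this gives the orthogonality. It also shows that $\wt\Phi_s(\psi u)$ is supported where $gx\in K$ and $y=\psi_gv$ with $v$ bounded. There,
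$$\wt\Phi_{qs}(\psi u)(g,\psi_gv)=r_g^{-Q/2}\big(\chi(gx)\,q^{-Q/2}\kappa(\zeta(v,u)/q^2)+o(1)\big),$$
and $r_g^{-Q}\psi_g^*\nu\to\vartheta\w\omega^n$. Integrate and use \eqref{e;mass}. We obtain the last assertion, with $\beta(q)$ the $L^2$-distance from $q^{-Q/2}\kappa(\zeta(\cdot,0)/q^2)$ to $e(0)$. We also obtain
$$\langle\Phi_s(\psi u),\Phi_s(\psi u')\rangle\to\langle e(u),e(u')\rangle .$$

On a finite subset of $B_5$ the Gram matrices converge, and so do their square roots. Hence there are isometries $I$ with $\Phi_s\circ\psi-Ie\to0$ on that subset. Mutual distances converge uniformly on $B_5$, so finer and finer subsets give the first assertion. Equivariance carries the conclusions from $\{\chi=1\}$ to all of $M$.
\end{proof}

\begin{lem}\label{l;bottom}
There are $b>0$ and numbers $\sigma_k>0$ with the following property. For large $k$ and all $s\leq\sigma_k$, the set $\Phi_s(M)$ is a $b$-regular submanifold, and there is an equivariant contactomorphism $(M,H_k)\to\Phi_s(M)$ which is $o(1)$-close to $\Phi_s$.
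\end{lem}

\begin{proof}
Apply \eqref{e;holder} to $g^{-1}$ to get $r\leq Cr_g^{3/4}$. For fixed $k$, the charts $\Theta_x$, the elements of $G_k$ and the function $\zeta_k$ near the diagonal have bounded derivatives. So for $y=\psi_gv$ with $v$ bounded, the third derivatives of
$$u\mapsto\zeta_k(y,g\psi u)/r_s(y)^2$$
are at most $C_kr^3r_g^{-2}\leq C_kr_g^{1/4}$. This is at most $1$ if $\sigma_k$ is small enough. The functions themselves are bounded independently of $k$, so they are bounded in $C^3$. Hence $\Phi_s\circ\psi$ is bounded in $C^3(B_5)$. By Lemma \ref{l;flat} and interpolation, $\Phi_s\circ\psi-Ie\to0$ in $C^2(B_4)$.

Together with the orthogonality, this shows that $\Phi_s$ is an embedding with $b$-regular image for a fixed $b$. Also, the invariant form $\alpha=\Phi_s^*\lambda$ satisfies $\psi^*\alpha\to\vartheta$ in $C^1(B_4)$.

Let $\theta$ be an invariant pseudohermitian structure for $J_k$, with characteristic field $T$. Decrease $\sigma_k$ further. Then a constant multiple of $\psi^*\theta$ converges uniformly to $\vartheta$, by Lemma \ref{l;coord}. Its second derivatives are at most $C_kr$, so we may assume that it converges in $C^2$. Its characteristic field then tends to $\partial_t$ in $C^1$. Thus the invariant form $\alpha'=\alpha(T)\theta$ satisfies $\psi^*\alpha'\to\vartheta$ in $C^1$, and its kernel is $H_k$. The segment from $\alpha'$ to $\alpha$ consists of invariant contact forms. Gray's theorem applies, with a vector field which is $o(1)$ in the charts $\psi$.
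\end{proof}

\begin{proof}[Proof of Proposition \ref{p;conj}]
Carry out the construction for both actions, with the same $\chi$ and the same space $\EE$. Primes refer to the second action.

We first compare the two maps at one scale. Let $\pi_kx=\pi_k'x'$, $y\in\supp\chi$ and $g\in G_k$. Since both actions are asymptotic to $\varrho_k$, there are positive $\eta_k\to0$, independent of these choices, such that
$$|D(y,x)-D'(y,x')|\leq\eta_k,\qquad|\zeta_k(y,gx)-\zeta_k'(y,gx')|\leq\eta_k^2 .$$
The second inequality is asserted when one of its two terms has modulus at most $1$.

Put $s=\eta_k^{1/4}$. On $\supp\chi$ we have $r'_{s-\eta_k}\leq r_s+\eta_k$, and symmetrically. By \eqref{e;lower} and Lemma \ref{l;scale}, $\eta_k/r_s\to0$ and $r_s'/r_s\to1$ uniformly there. Therefore
$$|\wt\Phi_s(x)-\wt\Phi'_s(x')|(g,y)\leq o(1)\,r_s(y)^{-Q/2}.$$
For each $g$, the integral of $r_s^{-Q}$ over the two supports is bounded, by \eqref{e;supp} and Lemma \ref{l;scale}. It follows that
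\begin{equation}\label{e;top}
\sup\{|\Phi_s(x)-\Phi_s'(x')|:\pi_kx=\pi_k'x'\}\to0 .
\end{equation}

Take $b$ valid in Lemmas \ref{l;exist} and \ref{l;bottom}. Take $\eta<1/10$ from Lemma \ref{l;unique}, and fix $q<1$ with $\beta(q)<\eta/3$. Lemma \ref{l;flat} holds for arbitrary sequences of scales, so it holds uniformly for all scales below $s$. Thus, for large $k$ and all $j\geq0$, Lemma \ref{l;exist} gives invariant $b$-regular submanifolds $\Sigma_j$ and $\Sigma_j'$ within $\eta/3$ of $\Phi_{q^js}(M)$ and $\Phi'_{q^js}(M)$. For a large $l=l(k)$, Lemma \ref{l;bottom} allows us to take these images themselves as $\Sigma_l$ and $\Sigma_l'$. Lemmas \ref{l;unique} and \ref{l;bottom}, with \eqref{e;top}, now give a finite chain of smooth equivariant contactomorphisms
$$(M,H_k)\to\Sigma_l\to\cdots\to\Sigma_0\to\Sigma_0'\to\cdots\to\Sigma_l'\to(M,H_k').$$

Finally, let the views be global. Follow a point along the chain, and choose $x_j\in M$ so that $\Phi_{q^js}(x_j)$ is within $\eta$ of its image in $\Sigma_j$. At the ends of the chain, take the point itself and its final image. The unit vectors $\Phi_{q^js}(x_j)$ and $\Phi_{q^js}(x_{j+1})$ are less than $1$ apart, so they are not orthogonal. Since $D(y,y')\geq\min\{1,|yy'|\}$, \eqref{e;supp} gives $|x_jx_{j+1}|\leq2q^js$. The middle step and the primed steps are estimated in the same way. The total displacement is at most $Cs/(1-q)$, which tends to zero.
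\end{proof}

\section{Proof of Theorem \ref{t;sharp}}

By a diagonal argument, it suffices to approximate $J_0$ in $C^\alpha$ for one fixed $0<\alpha<1$. Choose an integer $m\geq2$ with $2m(1-\alpha)>1$, and put
$$E=\{(z,w)\in\CC^n\times\CC:\RE w=|z|^{2m}\}.$$
We make three successive approximations. The hypersurfaces in the first two are only weakly pseudoconvex.

\subsection{Insertion of a piece of $E$}
Near one of its points, write $M$ as $\RE w=g(z,\IM w)$, where $g$ is strongly convex, $g(0)=0$ and $dg(0)=0$. Let $\mu$ be a smooth convex function with $\mu(s)=0$ for $s\leq-1/2$ and $\mu(s)=s$ for $s\geq1/2$. Replace $g$ by
$$g_\delta=h+\delta^2\mu\big((g-h)/\delta^2\big),\qquad h=\delta^2+|z|^{2m}.$$
This regularized maximum is convex. It equals $h$ near $0$ and equals $g$ outside a ball of radius $C\delta$, and its second derivatives are uniformly bounded. So $g_\delta\to g$ in $C^{1,\alpha}$, and the CR structures converge in $C^\alpha$.

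After a translation, it therefore suffices to approximate the CR structure of $\partial\Om$, where $\Om\subset\{\RE w>0\}$ is a smoothly bounded convex domain whose boundary agrees with $E$ near $0$. A segment from $0$ contained in $\partial\Om$ must lie on the $\IM w$-axis. By convexity, $w\neq0$ on $\partial\Om\setminus\{0\}$, and the field $w\partial_w+z\cdot\partial_z$ is nowhere complex tangent to $\partial\Om\setminus\{0\}$. In particular, $\partial\Om$ agrees with $E$ in $\{|w|<\epsilon_0\}$ for some $\epsilon_0>0$.

\subsection{Doubling}
The map $\sigma(z,w)=(zw^{-1/m},1/w)$ is a holomorphic involution of $\{w\notin(-\infty,0]\}$. It multiplies $\RE w-|z|^{2m}$ by $|w|^{-2}$. Hence the closed hypersurface $M^*=\sigma(\partial\Om\setminus\{0\})$ agrees with $E$ outside a compact set.

Let $\Delta_r(z,w)=(rz,r^{2m}w)$. We use the same symbol for the corresponding dilation of $\CC^n\times\RR$. The involution $\sigma_r=\Delta_r\circ\sigma$ preserves $E\setminus\{0\}$ and exchanges $\{|w|>r^m\}$ with $\{|w|<r^m\}$. For small $r$, let $M_r$ be the union of $\partial\Om\cap\{|w|\geq r^m\}$ and its image under $\sigma_r$. This is a smooth compact connected pseudoconvex hypersurface on which $\sigma_r$ acts nontrivially. It agrees with $\Delta_rM^*$ in $\{|w|<\epsilon_0\}$.

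\begin{lem}\label{l;chart}
For large $c$ there is a diffeomorphism $\Xi=(f,t):M^*\to\CC^n\times\RR$ with $f=z\,(w/(w+c))^{1-1/m}$, and with $t=\IM w$ outside a compact set. The differential $df$ is injective on the CR distribution.
\end{lem}

\begin{proof}
We have $f\circ\sigma=z\,w^{-1/m}(1+cw)^{1/m-1}$. The kernel of its holomorphic differential is spanned by
$$Y=w\partial_w+q(w)\,z\cdot\partial_z,\qquad q=\frac1m+\Big(1-\frac1m\Big)\frac{cw}{1+cw}.$$
Here $\RE q\geq1/m$ for $\RE w\geq0$. On $E\setminus\{0\}$, the function $Y(|z|^{2m}-\RE w)=mq|z|^{2m}-w/2$ has real part at least $|z|^{2m}/2$, and it equals $-w/2\neq0$ where $z=0$. On $\partial\Om\cap\{|w|\geq\epsilon_0\}$, we have $q\to1$ uniformly as $c\to\infty$. So for large $c$, $Y$ is nowhere complex tangent to $\partial\Om\setminus\{0\}$. This proves the last assertion, and shows that $f$ is a submersion.

Let $\Xi_0=(z,\IM w):E\to\CC^n\times\RR$. On compact subsets of $E\setminus\{0\}$,
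\begin{equation}\label{e;shell}
\Delta_r\circ(f,\IM w)\circ\Delta_r^{-1}=\Xi_0+O(r^{2m})\quad\text{in every }C^j .
\end{equation}
So $(f,\IM w)$ is a proper local diffeomorphism near infinity. Since $M^*$ has one end and the complement of a ball in $\RR^{2n+1}$ is simply connected, it is a diffeomorphism between neighborhoods of infinity. By Ehresmann's theorem, for large $T$ the map $f$ makes $M^*\cap\{|\IM w|\leq T\}$ a trivial bundle over $\CC^n$. The distant fibres are intervals, hence all fibres are. We can therefore change $\IM w$ on a compact set to a function $t$ which is a coordinate on every fibre.
\end{proof}

Since $f$ is CR, $\Xi$ takes the bundle $H^{0,1}$ of $M^*$ to the span of fields $\partial_{\bar z_j}+a_j\partial_t$. Let $a^0_j$ be the corresponding coefficients for $E$ and $\Xi_0$, and put $b=a-a^0$. In the chart $\Xi_r=\Delta_r\circ\Xi\circ\Delta_r^{-1}$, the coefficients of $\Delta_rM^*$ are $a^0+b_r$, where
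$$b_r(z,t)=r^{2m-1}\,b(z/r,t/r^{2m}).$$
By \eqref{e;shell}, $b_r=O(r^{2m})$ in $C^1$ on compact sets not containing $0$. Scaling back, we see that $b$ and its gradient are bounded on $\CC^n\times\RR$. Thus $|b_r|\leq Cr^{2m-1}$ and $|db_r|\leq C/r$ everywhere. Interpolation gives
$$\|b_r\|_{C^\alpha}\leq Cr^{2m(1-\alpha)-1}\to0 .$$

Map $M_r$ to $\partial\Om$ by $\Xi_0^{-1}\circ\Xi_r$ on $\{|w|\leq\epsilon_0/2\}$ and by the identity on $\{|w|\geq3\epsilon_0/4\}$. In between, \eqref{e;shell} allows an interpolation which converges smoothly to the identity. The result is a local diffeomorphism from a compact connected manifold to a sphere of dimension at least three, so it is a diffeomorphism. It carries the CR structures of $M_r$ to structures which converge in $C^\alpha$ to that of $\partial\Om$.

\subsection{Strong pseudoconvexity}
Fix $r$. The hypersurface $M_r$ bounds a pseudoconvex domain, and $\sigma_r$ is holomorphic near $M_r$ and preserves its two sides. By the theorem of Diederich and Forn{\ae}ss \cite{DF}, this domain has a smooth defining function $\rho$ such that $-(-\rho)^\eta$ is strictly plurisubharmonic in it for some $\eta>0$. Then $-\log(-\rho)$ is strictly plurisubharmonic too.

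Near $M_r$ write $\rho\circ\sigma_r=e^{2\phi}\rho$, and put $\tilde\rho=e^\phi\rho$. This is a smooth $\sigma_r$-invariant defining function. The function $-\log(-\tilde\rho)$ is the mean of two strictly plurisubharmonic functions. Hence the hypersurfaces $\{\tilde\rho=-\delta\}$ are strongly pseudoconvex, and they converge smoothly to $M_r$ as $\delta\to0$. On each of them $\sigma_r$ is a CR automorphism of order two. This proves Theorem \ref{t;sharp}. \qed

\end{document}
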